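\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pol}{Pol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}
\title[]{Short proofs of Kasprzak's theorems on quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kasprzak defined quantum homogeneous spaces of a locally compact quantum group and proved that every Rieffel deformation of a homogeneous space is one. We give a short proof of this theorem in full generality. Vaes' theory of induction and imprimitivity is replaced by the fact that a bounded, strongly convergent net of operators converges uniformly on compact sets. We also give direct proofs of the other theorems of the same paper. The classical case needs neither Takesaki--Tatsuuma duality nor Vaes' quotient theorem, and the compact case does not need finiteness of multiplicities.
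\end{abstract}
\maketitle

\section{Introduction}
An ergodic action of a non-compact group can be far from transitive, so ergodicity alone does not describe homogeneous spaces. Starting from Vaes' theorem on quotients by closed quantum subgroups \cite[Theorem 6.1]{Vaes}, Kasprzak \cite{K} added a topological requirement: the coaction should map the von Neumann algebra strictly into the multipliers of a stabilized $\C^*$-subalgebra. An ergodic coaction with this property is called a quantum homogeneous space (QHS).

The principal result we reprove is the final theorem of \cite{K}, Theorem 7.4, which says that the Rieffel deformation of any homogeneous space $G/G_0$ is a QHS. The proof in \cite{K}, itself a simplification of the quotient case treated in \cite{Khs}, induces a Hilbert $\C^*$-module from $G_0$ to $G$. It then identifies the compact operators on the induced module with a crossed product, and obtains strictness from a bicovariant correspondence in the sense of \cite{Vaes}. We know of no other proof. The remaining theorems of \cite{K} also rest on substantial tools. Theorem 4.2, on $\GG$-simplicity, uses the canonical implementation of a coaction \cite{Vimpl}. Theorem 5.1, on the classical case, uses Takesaki--Tatsuuma duality \cite{TT} and Vaes' quotient theorem. Theorems 6.7 and 6.8, on compact quantum groups, use Boca's theorem that ergodic coactions have finite multiplicities \cite{Boca}.

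We prove all these theorems, under their original hypotheses, without any of these tools. For the Rieffel deformation, the point is that an element $x$ of the deformed algebra is an operator on $\Lp^2(G)$ commuting with right translations by $G_0$. Hence $t\mapsto R_txR_t^*$ is a function on $G/G_0$, and strictness comes down to uniform convergence of such functions on compact sets. In the classical case, an argument in the style of Steinhaus shows that the orbit maps are open. In the compact case, ergodicity gives strictness on the Haar vector, and the commutant of $\Lp^\infty(\GG)$ carries it to all other vectors.

Several ingredients are not new. From \cite{K} we keep the idea of using twisted invariance to make the deformed algebra act strictly on a crossed product; what changes is how that strictness is obtained. Identity \eqref{fell} is Fell's absorption principle. Testing strictness after conjugation by a unitary multiplier occurs, for other examples, in \cite[Section 4]{KS}. In the proof of $\GG$-simplicity only the arrangement is ours. Lemma \ref{sub} is due to Kasprzak, Khosravi and So\l tan \cite[Lemma 3.1]{KKS}, following \cite[Lemma 6.4]{KV} (see also \cite[Lemma 4.2]{BCV}), and the argument with the kernel of a normal equivariant map appears in \cite[Section 5]{K} and \cite[Proposition 3.1]{KS}.

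Sections \ref{prel} and \ref{secdef} contain the definitions and a criterion for strictness. Sections \ref{secsim}, \ref{seccl} and \ref{seccpt} treat $\GG$-simplicity, the classical case and the compact case. The main theorem is proved in Section \ref{secrd}, which can be read directly after Section \ref{secdef}.

We write $[S]$ for the norm closed linear span of $S$, $\M(A)$ for the multiplier algebra of $A$, and $\Mor(A,B)$ for the non-degenerate $*$-homomorphisms $A\to\M(B)$. All $\C^*$-algebras are non-zero, their tensor products are minimal, and numerical subscripts indicate tensor legs. No countability assumptions are made.

\section{Preliminaries}\label{prel}
Let a locally compact group $G$ act continuously on a locally compact space $X$, and let $G_y$ be the stabilizer of $y\in X$. The space $X$ is \emph{homogeneous} if the maps $G/G_y\to X$, $gG_y\mapsto gy$, are homeomorphisms.

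Let $\GG=(\Lp^\infty(\GG),\Delta)$ be a locally compact quantum group \cite{KV,KVvN} with reduced $\C^*$-algebra $\C_0(\GG)$, and let $\KK$ denote the compact operators on $\Lp^2(\GG)$. We need two standard facts about the multiplicative unitary $W$. First, $\Delta(x)=W^*(1\otimes x)W$. Second, the weak closure of the set of slices $(\omega\otimes\iota)W$, $\omega\in\B(\Lp^2(\GG))_*$, is a von Neumann algebra, denoted by $\Lp^\infty(\widehat\GG)$.

\begin{dfn}
A \emph{coaction} of $\GG$ on a von Neumann algebra $N$ is an injective normal unital $*$-homomorphism $\alpha:N\to\Lp^\infty(\GG)\vt N$ with $(\iota\otimes\alpha)\alpha=(\Delta\otimes\iota)\alpha$. It is \emph{ergodic} if $\alpha(x)=1\otimes x$ only for scalar $x$.
\end{dfn}

\begin{dfn}
A \emph{$\GG$-$\C^*$-algebra} is a $\C^*$-algebra $D$ with an injective $\alpha_D\in\Mor(D,\C_0(\GG)\otimes D)$ such that $(\iota\otimes\alpha_D)\alpha_D=(\Delta\otimes\iota)\alpha_D$ and $[\alpha_D(D)(\C_0(\GG)\otimes1)]=\C_0(\GG)\otimes D$. A \emph{$\GG$-morphism} from $D$ to another $\GG$-$\C^*$-algebra $B$ is a $\pi\in\Mor(D,B)$ with $\alpha_B\pi=(\iota\otimes\pi)\alpha_D$.
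\end{dfn}

Since $[\C_0(\GG)\KK]=\KK$, every $\GG$-$\C^*$-algebra satisfies $\alpha_D(D)\subset\M(\KK\otimes D)$ and
\begin{equation}\label{pod}
[\alpha_D(D)(\KK\otimes1)]=\KK\otimes D.
\end{equation}

\section{Quantum homogeneous spaces - definition and a criterion}\label{secdef}
\begin{dfn}[{\cite[Definition 3.1]{K}}]\label{qhs}
Let $\alpha$ be an ergodic coaction of $\GG$ on $N$, and let $D$ be a $\GG$-$\C^*$-algebra. The pair $(N,\alpha)$ is a \emph{QHS with $\C^*$-algebraic version $D$} if
\begin{itemize}
\item[(i)] $D$ is a strongly dense $\C^*$-subalgebra of $N$;
\item[(ii)] $\alpha_D=\alpha|_D$;
\item[(iii)] $\alpha(N)\subset\M(\KK\otimes D)$, and $\alpha$ is \emph{strict}, that is, continuous on bounded sets from the $*$-strong topology of $N$ to the strict topology of $\M(\KK\otimes D)$.
\end{itemize}
\end{dfn}

\begin{ntn}
A \emph{null net} is a bounded net of operators converging $*$-strongly to $0$. For a bounded net $(T_i)$ of operators on a Hilbert space $H$, put
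\[\JJ(T_i)=\{y\in\B(H):\|T_iy\|\to0\}.\]
This is a norm closed right ideal of $\B(H)$.
\end{ntn}

The following reformulation of (iii) was noted in \cite[Remark 3.2]{K}.

\begin{lem}\label{crit}
Assume \textup{(i)} and \textup{(ii)}. If $\KK\otimes D\subset\JJ(\alpha(x_i))$ for every null net $(x_i)$ in $N$, then \textup{(iii)} holds.
\end{lem}
\begin{proof}
Given $x\in N$, Kaplansky's theorem provides $d_i\in D$ such that $(x-d_i)$ is a null net. For $y\in\KK\otimes D$ we get $\alpha(x)y=\lim\alpha(d_i)y\in\KK\otimes D$. The same holds for $x^*$, so $\alpha(x)$ is a multiplier. Strictness is the hypothesis, applied to a null net and to its adjoint.
\end{proof}

\section{$\GG$-simplicity}\label{secsim}
A $\GG$-$\C^*$-algebra $D$ is \emph{$\GG$-simple} if every $\GG$-morphism defined on $D$ is injective. This is the analogue of minimality of an action. We first prove the lemma from \cite{KKS,BCV} mentioned in the introduction.

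\begin{lem}\label{sub}
If $\alpha$ is a coaction on $N$ and $p\in N$ is a projection with $\alpha(p)\le1\otimes p$, then $\alpha(p)=1\otimes p$.
\end{lem}
\begin{proof}
Put $P=\alpha(p)$. Applying $\iota\otimes\alpha$ to the inequality gives $W_{12}^*P_{23}W_{12}\le P_{23}$, so $P_{23}W_{12}(1-P_{23})=0$. Slicing the first leg, we get $P(a\otimes1)(1-P)=0$ for all $a\in\Lp^\infty(\widehat\GG)$. This algebra is self-adjoint, so $P$ commutes with every $a\otimes1$. Thus $W_{12}^*P_{23}W_{12}=P_{23}$, and injectivity of $\iota\otimes\alpha$ gives the claim.
\end{proof}

\begin{thm}\label{simple}
Let $(N,\alpha)$ be a QHS with $\C^*$-algebraic version $D$. For every non-degenerate representation $\pi\neq0$ of $D$, the map $\theta_\pi=(\iota\otimes\pi)\alpha$ is a faithful normal representation of $N$. In particular, $D$ is $\GG$-simple.
\end{thm}
\begin{proof}
By (iii), $\theta_\pi$ is well defined, unital and normal. We have
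\begin{equation}\label{equiv}
(\iota\otimes\theta_\pi)\alpha(x)=W_{12}^*\theta_\pi(x)_{23}W_{12},\qquad x\in N,
\end{equation}
because both sides are normal in $x$ and agree on $D$ by the coaction identity. Write $\ker\theta_\pi=pN$ with $p\ne1$ a central projection. By \eqref{equiv}, $\alpha(p)$ lies in $\ker(\iota\otimes\theta_\pi)=\Lp^\infty(\GG)\vt pN$, so $\alpha(p)\le1\otimes p$. Lemma \ref{sub} and ergodicity force $p=0$.

If $\pi\in\Mor(D,B)$ is a $\GG$-morphism, represent $B$ faithfully and non-degenerately. Then $\alpha_B\pi=\theta_\pi|_D$ is injective, hence so is $\pi$.
\end{proof}

\section{Classical case}\label{seccl}
Here $\GG$ is a locally compact group $G$. A commutative $\GG$-$\C^*$-algebra has the form $\C_0(X)$ for a locally compact $G$-space $X$, with $\alpha(f)(g,y)=f(gy)$. Every homogeneous space gives a QHS; this is the case $\Gamma=\{e\}$ of Theorem \ref{main} below. We prove the converse.

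\begin{thm}\label{classical}
Let $(N,\alpha)$ be a QHS of $G$ with $N$ commutative and with $\C^*$-algebraic version $\C_0(X)$. Then $X$ is homogeneous, and $(N,\alpha)$ is $\Lp^\infty(X)$ with its standard coaction.
\end{thm}
\begin{proof}
For $y\in X$, let $\theta_y:N\to\B(\Lp^2(G))$ be the faithful normal representation that Theorem \ref{simple} associates with evaluation at $y$. It sends $f\in\C_0(X)$ to multiplication by $g\mapsto f(gy)$. Faithfulness shows that every orbit is dense.

Fix $z\in X$ and a compact neighbourhood $U$ of $e\in G$. Let $F$ be the downward directed set of all $f\in\C_c(X)$ with $0\le f\le1$ and $f=1$ on $Uz$, and let $q$ be its infimum in $N$. Let $\omega$ be the vector functional of $1_U\in\Lp^2(G)$. By (iii), $h=(\omega\otimes\iota)\alpha(q)$ belongs to $\M(\C_0(X))$, so it is a continuous function. By normality of $\theta_y$,
\[h(y)=\omega(\theta_y(q))=\inf_{f\in F}\int_Uf(gy)\,dg.\]
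Thus $h(z)>0$. If $y\notin U^{-1}Uz$, the compact sets $Uy$ and $Uz$ are disjoint, so some $f\in F$ vanishes on $Uy$ and $h(y)=0$. Therefore $U^{-1}Uz$ is a neighbourhood of $z$.

Since $U$ and $z$ are arbitrary, all orbit maps are open. Orbits that are open and dense must coincide, so $G/G_z\to X$ is a homeomorphism. Finally, $\theta_z$ maps $N$ isomorphically onto the weak closure $\Lp^\infty(G/G_z)$ of $\C_0(G/G_z)$ in $\Lp^\infty(G)$, and it is equivariant by \eqref{equiv}.
\end{proof}

\section{Quantum homogeneous spaces of compact quantum groups}\label{seccpt}
Let $\GG$ be a compact quantum group with faithful Haar state $\phi$. For a coaction $\alpha$, the map $(\phi\otimes\iota)\alpha$ is a projection onto the invariant elements, by invariance of $\phi$. So $\alpha$ is ergodic exactly when
\begin{equation}\label{state}
(\phi\otimes\iota)\alpha(x)=\rho(x)1
\end{equation}
for a state $\rho$. This applies to von Neumann algebras and to unital $\GG$-$\C^*$-algebras. An ergodic unital $\GG$-$\C^*$-algebra is a quantum homogeneous space in the sense of Podle\'s \cite{Pod}.

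We recall the two standard passages between these settings. Neither involves a bound on multiplicities.
\begin{itemize}
\item If $D$ is ergodic and unital, then $\rho$ is faithful, and the coaction extends to the strong closure $N$ of $D$ in the GNS representation of $\rho$ \cite{Boca,Wang}. One calls $N$ the \emph{von Neumann version} of $D$.
\item For a coaction on a von Neumann algebra $N$, the span $\mathcal D$ of the spectral subspaces is a strongly dense unital $*$-subalgebra, and $\alpha(\mathcal D)(\Pol(\GG)\otimes1)$ spans $\Pol(\GG)\otimes_{\rm alg}\mathcal D$. Here $\Pol(\GG)$ is the Hopf $*$-algebra of matrix coefficients; see \cite{Pod,BDV} and \cite[Section 2.1]{DR}. The norm closure of $\mathcal D$ is therefore a unital $\GG$-$\C^*$-algebra.
\end{itemize}

\begin{thm}\label{compact}
Every ergodic coaction of $\GG$ on a von Neumann algebra is a QHS. If $D$ is a quantum homogeneous space in the sense of Podle\'s, then its von Neumann version is a QHS with $\C^*$-algebraic version $D$.
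\end{thm}
\begin{proof}
In the first case let $D$ be the norm closure of $\mathcal D$. In the second, \eqref{state} extends from $D$ to $N$ by normality, so $N$ is ergodic. In both cases (i) and (ii) hold, and \eqref{state} holds on $N$ with $\rho$ normal.

Let $\Omega\in\Lp^2(\GG)$ be the GNS vector of $\phi$, and let $P$ be the projection onto $\mathbb C\Omega$. For $m\in\Lp^\infty(\GG)'$ and $x\in N$, the operators $m\otimes1$ and $\alpha(x)$ commute. Hence
\[\|\alpha(x)(mP\otimes1)\|^2\le\|m\|^2\,\|(P\otimes1)\alpha(x^*x)(P\otimes1)\|=\|m\|^2\rho(x^*x).\]
For a null net $(x_i)$ this gives $mP\otimes1\in\JJ(\alpha(x_i))$. The vector $\Omega$ is separating for $\Lp^\infty(\GG)$, hence cyclic for the commutant, so $[\Lp^\infty(\GG)'P\KK]=\KK$. The closed right ideal $\JJ(\alpha(x_i))$ thus contains $\KK\otimes D$, and Lemma \ref{crit} applies.
\end{proof}

\begin{rem}
Any $\C^*$-algebraic version $D$ of a QHS of $\GG$ is unital. Indeed, $\alpha(D)\subset\C(\GG)\otimes D$, so \eqref{state} gives $\rho(d)1\in D$ for all $d\in D$, and $\rho|_D\neq0$ by density.
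\end{rem}

\section{Rieffel deformation of homogeneous spaces}\label{secrd}
Let $G$ be a locally compact group and $X=G/G_0$ a homogeneous space. Let $\Gamma\subset G$ be a closed abelian subgroup and $\Psi:\hat\Gamma\times\hat\Gamma\to\mathbb T$ a continuous $2$-cocycle. Nothing is assumed about modular functions or about the position of $\Gamma$ relative to $G_0$.

\subsection{Translations}
Let $L$ and $R$ be the left and right regular representations of $G$ on $\Lp^2(G)$. Functions on $X$ are regarded as functions on $G$ and act by multiplication. The image of $G\ltimes\C_0(X)$ in this covariant representation is the $\C^*$-algebra
\[E=[\C_0(X)\C_r^*(G)]=[\C_r^*(G)\C_0(X)].\]

For $x\in\B(\Lp^2(G))$, let $\beta(x)\in\B(\Lp^2(G))\vt\Lp^\infty(G)$ be the bounded $*$-strongly continuous function
\[\beta(x)(t)=R_txR_t^*,\qquad t\in G.\]
This is the conjugate of $x\otimes1$ by the unitary $t\mapsto R_t$, so $\beta$ is an injective normal $*$-homomorphism. Its range commutes with each $R_g\otimes L_g$, since $R_g\beta(x)(g^{-1}t)R_g^*=\beta(x)(t)$. For $f\in\Lp^\infty(G)$ and $g\in G$ we have $\beta(f)=\Delta(f)$ and $\beta(L_g)=L_g\otimes1$. The multiplicative unitary $W\in\M(\C_0(G)\otimes\C_r^*(G))$ is given by $(W\xi)(s,t)=\xi(s,s^{-1}t)$, so
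\begin{equation}\label{fell}
W\beta(f)W^*=1\otimes f,\qquad W\beta(L_g)W^*=L_g\otimes L_g.
\end{equation}

\subsection{The deformed algebras and the deformed coaction}
We recall the objects that occur in the theorem, following \cite{Kcp,Kco} and \cite[Section 7]{K}. Identify $\C^*(\Gamma)$ with $\C_0(\hat\Gamma)$, with $\gamma$ corresponding to $\chi\mapsto\langle\chi,\gamma\rangle$, and use $L$ and $R$ also for the resulting representations of this algebra. The crossed product $\Gamma\ltimes\C_0(X)$ is realized on $\Lp^2(G)$ as
\[B=[\C_0(X)L(\C^*(\Gamma))],\]
and $B''=\Gamma\ltimes\Lp^\infty(X)$. (This realization is faithful by \eqref{fell}, since $L|_\Gamma$ is quasi-equivalent to the regular representation of $\Gamma$.) The dual action $\hat\rho$ fixes $\C_0(X)$ and satisfies $\hat\rho_\chi(L_\gamma)=\langle\chi,\gamma\rangle L_\gamma$. Put $U_\chi=L(\Psi(\,\cdot\,,\chi))$.

The \emph{Rieffel deformation} $D^\Psi$ of $\C_0(X)$ consists of those $d\in\M(B)$ for which $\Gamma\ni\gamma\mapsto L_\gamma dL_\gamma^*$ is norm continuous and
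\begin{equation}\label{land}
\hat\rho_\chi(d)=U_\chi dU_\chi^*,\qquad dL(c),\,L(c)d\in B\qquad(\chi\in\hat\Gamma,\ c\in\C^*(\Gamma)).
\end{equation}
It is a non-degenerate $\C^*$-subalgebra of $\M(B)$. Its strong closure $N^\Psi\subset B''$ is its \emph{von Neumann version}.

Deforming $\C_0(G)$ along both left and right translations gives a locally compact quantum group $\GG^\Psi$ with $\Lp^2(\GG^\Psi)=\Lp^2(G)$; see \cite{Kcp}, and \cite{DC} for Haar weights in this generality. By \cite[Theorems 4.3 and 4.4]{Kco}, written for left coactions, $D^\Psi$ is a $\GG^\Psi$-$\C^*$-algebra. Its coaction is the map determined by $f\mapsto\Delta(f)$, $L_\gamma\mapsto L_\gamma\otimes1$, followed by a unitary twist. In our notation,
\begin{equation}\label{coact}
\alpha^\Psi(x)=\Upsilon\beta(x)\Upsilon^*,\qquad\Upsilon=(R\otimes L)(\Psi^\star),\qquad\Psi^\star(\chi,\chi')=\Psi(-\chi,\chi+\chi').
\end{equation}
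The same formula defines an injective normal unital $*$-homomorphism on $N^\Psi$, which is a coaction of $\GG^\Psi$ by density. About $\Upsilon$ we shall use only that it is a unitary in $R(\Gamma)''\vt L(\Gamma)''$.

\subsection{The main theorem}
The first condition in \eqref{land} has the following spatial form.

\begin{lem}\label{Z}
There is a unitary $Z\in\M(\KK\otimes\C_r^*(G))$ such that $1\otimes x=Z^*\beta(x)Z$ for all $x\in N^\Psi$.
\end{lem}
\begin{proof}
For $b\in\M(B)$, let $\hat\rho(b)\in\M(\C_0(\hat\Gamma)\otimes B)$ be the function $\chi\mapsto\hat\rho_\chi(b)$. Then $(L\otimes\iota)\hat\rho(b)=W\beta(b)W^*$, because by \eqref{fell} these two non-degenerate representations agree on $\C_0(X)$ and on every $L_\gamma$. Let $\Phi\in\M(\KK\otimes\C_r^*(G))$ be the image of the function $\chi\mapsto U_\chi$ under $L\otimes\iota$. By \eqref{land},
\[W\beta(x)W^*=\Phi(1\otimes x)\Phi^*\]
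for $x\in D^\Psi$, and hence for $x\in N^\Psi$ by normality. Take $Z=W^*\Phi$.
\end{proof}

\begin{thm}\label{main}
The pair $(N^\Psi,\alpha^\Psi)$ is a QHS of $\GG^\Psi$ with $\C^*$-algebraic version $D^\Psi$.
\end{thm}
\begin{proof}
Conditions (i) and (ii) hold by construction.

\emph{Ergodicity.} Suppose that $\alpha^\Psi(x)=1\otimes x$. For $\gamma\in\Gamma$, the operator $R_\gamma\otimes L_\gamma$ commutes with $\beta(x)$ and with $\Upsilon$, so $x$ commutes with $L_\gamma$. Then $1\otimes x$ commutes with $\Upsilon$, and \eqref{coact} becomes $\beta(x)=1\otimes x$. In particular, $\beta(x)$ commutes with $\B(\Lp^2(G))\otimes1$. As $\beta(x)$ is a continuous function, its value $\beta(x)(e)=x$ is scalar.

\emph{Strictness.} Let $(x_i)$ be a null net in $N^\Psi$. Take $k\in\KK$, $f\in\C_c(X)$, and a compact set $Q\subset G$ whose image in $X$ contains the support of $f$. Each $x_i$ lies in $B''$ and so commutes with $R(G_0)$. Hence $R_tx_iR_t^*$ depends only on $tG_0$, and
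\[\|\beta(x_i)(k\otimes f)\|\le\|f\|_\infty\,\sup_{t\in Q}\|x_iR_t^*k\|\longrightarrow0,\]
because $\{R_t^*k:t\in Q\}$ is a norm compact subset of $\KK$. The closed right ideal $\JJ(\beta(x_i))$ therefore contains $\KK\otimes E$.

Since $E=[\C_r^*(G)E]$, we have $Z(\KK\otimes E)\subset\KK\otimes E$. For $b\in E$ and any $k\in\KK$ of norm one, Lemma \ref{Z} now gives
\begin{equation}\label{onE}
\|x_ib\|=\|(1\otimes x_i)(k\otimes b)\|=\|\beta(x_i)Z(k\otimes b)\|\longrightarrow0.
\end{equation}

Finally, let $d\in D^\Psi$, $a\in\C_r^*(G)$ and $k\in\KK$. From $\C_r^*(G)=[L(\C^*(\Gamma))\C_r^*(G)]$ and \eqref{land} we get $da\in[B\C_r^*(G)]=E$. The operator $a\otimes1=\beta(a)$ commutes with $\Upsilon$, so by \eqref{onE}
\[\|\alpha^\Psi(x_i)\,\alpha^\Psi(d)(ak\otimes1)\|=\|\Upsilon\beta(x_ida)\Upsilon^*(k\otimes1)\|\le\|x_ida\|\,\|k\|\longrightarrow0.\]
By \eqref{pod}, the elements $\alpha^\Psi(d)(ak\otimes1)$ span a dense subspace of $\KK\otimes D^\Psi$. Lemma \ref{crit} gives (iii).
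\end{proof}

\begin{thebibliography}{99}
\bibitem{BDV} J.~Bichon, A.~De Rijdt, S.~Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. 262 (2006).
\bibitem{Boca} F.~Boca, \emph{Ergodic actions of compact matrix pseudogroups on $\C^*$-algebras}, Ast\'erisque 232 (1995).
\bibitem{BCV} M.~Brannan, A.~Chirvasitu, A.~Viselter, \emph{Actions, quotients and lattices of locally compact quantum groups}, Doc. Math. 25 (2020); arXiv:1912.00227.
\bibitem{DC} K.~De Commer, \emph{Galois objects and cocycle twisting for locally compact quantum groups}, J. Operator Theory 66 (2011).
\bibitem{DR} J.~De Ro, \emph{Quantum hypergroups arising from ergodic coactions}, arXiv:2605.08459.
\bibitem{Kcp} P.~Kasprzak, \emph{Rieffel deformation via crossed products}, J. Funct. Anal. 257 (2009); arXiv:math/0606333.
\bibitem{Kco} P.~Kasprzak, \emph{Rieffel deformation of group coactions}, Comm. Math. Phys. 300 (2010); arXiv:1006.3416.
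\bibitem{Khs} P.~Kasprzak, \emph{Rieffel deformation of homogeneous spaces}, J. Funct. Anal. 260 (2011); arXiv:1006.4263.
\bibitem{K} P.~Kasprzak, \emph{On a certain approach to quantum homogeneous spaces}, Comm. Math. Phys. 313 (2012); arXiv:1007.2438.
\bibitem{KKS} P.~Kasprzak, F.~Khosravi, P.~M.~So\l tan, \emph{Integrable actions and quantum subgroups}, Int. Math. Res. Not. (2018); arXiv:1603.06084.
\bibitem{KS} P.~Kasprzak, P.~M.~So\l tan, \emph{Embeddable quantum homogeneous spaces}, J. Math. Anal. Appl. 411 (2014); arXiv:1210.2221.
\bibitem{KV} J.~Kustermans, S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).
\bibitem{KVvN} J.~Kustermans, S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. 92 (2003).
\bibitem{Pod} P.~Podle\'s, \emph{Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups}, Comm. Math. Phys. 170 (1995).
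\bibitem{TT} M.~Takesaki, N.~Tatsuuma, \emph{Duality and subgroups}, Ann. of Math. 93 (1971).
\bibitem{Vimpl} S.~Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. 180 (2001).
\bibitem{Vaes} S.~Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. 229 (2005).
\bibitem{Wang} S.~Wang, \emph{Ergodic actions of universal quantum groups on operator algebras}, Comm. Math. Phys. 203 (1999).
\end{thebibliography}
\end{document}
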